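\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
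\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Global Hilbert completions of holomorphic families of Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a holomorphic family of Harish-Chandra modules is the $K$--finite part of a norm holomorphic family of representations on a single Hilbert space, over the whole parameter space, in two cases. In the first the infinitesimal characters are bounded and the parameter space is arbitrary. In the second the family is arbitrary and the parameter space is Stein with odd homology free modulo torsion. An example for $SL(2,\RR)$ shows that neither condition in the second case can be omitted, even if one asks only for smooth Fr\'echet representations.
\end{abstract}

\section*{Introduction}

Let $G$ be a real reductive group with maximal compact subgroup $K$. By the Casselman-Wallach (C-W) theorem every Harish-Chandra module has a unique smooth Fr\'echet completion of moderate growth. Suppose that the module depends holomorphically on a parameter $x\in X$. One would like to find one complete space, with one action of $K$, on which the action of $G$ depends holomorphically on $x$. This problem was taken up by van der Noort \cite{vdN}. Wallach \cite[Theorem 8.1]{W} constructs continuous families of Hilbert completions locally on $X$. His main theorem \cite[Theorem 8.2]{W} asserts that a holomorphic family of Fr\'echet completions exists over every connected complex manifold.

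Our main result (Theorem \ref{main}) gives a family of \emph{Hilbert} completions that is defined on \emph{all} of $X$ and is holomorphic in the \emph{operator norm}. Homomorphisms of families extend to these completions, and their smooth vectors form a holomorphic Fr\'echet family. The theorem applies to every family over a Stein space for which $H_k(X,\ZZ)/\mathrm{torsion}$ is free for odd $k$. Examples are $\CC^n$, affine varieties and open Riemann surfaces. It also applies over an arbitrary base if the infinitesimal characters are bounded, and in that case it holds for continuous, differentiable and real analytic families as well.

Some hypothesis is necessary. Theorem \ref{counter} gives a family for $SL(2,\RR)$, over a Stein domain with $H_1=\ZZ[1/2]$, that has no Fr\'echet globalization. It still has none over a certain non-Stein subdomain with the homotopy type of a graph. So \cite[Theorem 8.2]{W} does not hold in the generality stated, when the action of $K$ is independent of the parameter as it is in the proof given there and in \cite[Corollary 8.3]{W}. The difficulty lies in the gluing. The C-W theorem identifies two local completions at each $x$, but the identification varies with $x$, and the resulting bundle can be nontrivial.

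Other work on parameters in the C-W theorem includes that of Bernstein and Kr\"otz \cite[Section 11]{BK} and an earlier paper of Wallach \cite{Wold}. Their applications concern parabolically induced families, for which a completion on a fixed space is available from the start. We use van der Noort's finiteness results, and we take from \cite{W} the $J$--modules and their imbeddings into induced representations.

Two technical matters are placed in appendices. Appendix \ref{calculus} contains some operator estimates. Appendix \ref{topology} proves a triviality theorem for bundles whose structure group is the unit group of a bounded product of matrix algebras.

The proof goes as follows. The $J$--modules supply Hilbert norms with locally uniform bounds, but different choices give inequivalent norms. We average such a norm along a random walk on $G$ that drives every vector into a fixed finite set of $K$--types. Up to equivalence the limit is independent of all choices, and the same walk produces local holomorphic trivializations. The walk is an operator version of the gradient flow of the convex function of Kempf and Ness \cite{KN}, and we use convexity in the way that Bakry and \'Emery \cite{BE} use it to bound gradients. The outcome is a holomorphic Hilbert bundle on $X$. In the Stein case it is trivial by Appendix \ref{topology} and the Oka principle of Grauert and Bungart. Finally, every family with bounded infinitesimal characters is pulled back from a Stein space of finite homotopy type.

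\section{Families and their globalizations}

Let $G$ be a real reductive group of inner type in the sense of \cite{RRG}. We may suppose that $G$ is not compact. Let $\fg_o=\fk_o\oplus\fp_o$ be the Cartan decomposition of its Lie algebra, $\theta$ the Cartan involution and $\fg$ the complexification. Fix a symmetric form $B$, invariant under $G$ and $\theta$, such that $-B(\cdot,\theta\cdot)$ is an inner product on $\fg_o$. Let $P_1,\dots,P_m$ and $\{Y_a\}$ be orthonormal bases of $\fp_o$ and $\fk_o$, and let $\{Z_b\}$ be their union. Put
\[
C_K=-\sum Y_a^2,\qquad C=C_K+\sum P_i^2 .
\]
Fix generators $z_1=C,z_2,\dots,z_l$ of $Z(\fg)$ that are symmetrizations of homogeneous generators of $S(\fg)^G$ of positive degree. For $\gamma\in\hat K$ let $\lambda_\gamma\geq0$ be the eigenvalue of $C_K$, and let $e_\gamma$ be the projection onto the isotypic component $V(\gamma)$. For finite $F\subset\hat K$ put $e_F=\sum_{\gamma\in F}e_\gamma$ and $V(F)=e_FV$. The \emph{blocks} of an operator $A$ are the operators $e_\alpha Ae_\beta$.

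Complex spaces are reduced, second countable and finite dimensional. A \emph{regularity class} is one of the following: continuous on a metric space, $C^k$ ($k\leq\infty$) or real analytic on a manifold, holomorphic on a complex space.

\begin{definition}
A family $(\pi,V)$ over $X$, of a given class, consists of an admissible $K$--module $V$ and of Harish-Chandra module structures $V_x=(\pi_x,V)$, $x\in X$, such that the blocks of $\pi_x(Z)$, $Z\in\fg$, are of that class in $x$. A homomorphism of families is a collection $T_x\in\Hom_{\fg,K}(V_x,V_x')$ whose blocks are of that class. A family is bounded if the eigenvalues of the $\pi_x(z_j)$, $x\in X$, form a bounded set.
\end{definition}

\begin{definition}
A Hilbert globalization of $(\pi,V)$ consists of a Hilbert space $H$, representations $\sigma_x$ of $G$ on $H$ that restrict to the same unitary representation of $K$, and an isomorphism of families $(d\sigma,H_K)\cong(\pi,V)$. We require that $(x,g,v)\mapsto\sigma_x(g)v$ be continuous and that each $x\mapsto\sigma_x(g)$ be of the given class for the operator norm.

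A Fr\'echet globalization of a holomorphic family consists of a Fr\'echet space $\cW$, smooth representations $\sigma_x$ of moderate growth on $\cW$ that agree on $K$, and an isomorphism of families $(d\sigma,\cW_K)\cong(\pi,V)$. We require that $\sigma_x(g)w$ be continuous in $(x,g)$ and holomorphic in $x$ for each $w\in\cW$.
\end{definition}

The next lemma is due to van der Noort \cite{vdN}. Proofs are in \cite[Appendix E]{W}: see Corollary E.5, Proposition E.1 and the proof of Theorem E.6. Part 1 is proved there on manifolds, and follows on complex spaces by desingularization.

\begin{lemma}\label{noort}
1. A holomorphic or real analytic family is bounded over every compact set.

2. For every $r$ there is a finite $F\subset\hat K$ such that $V(F)\neq0$ whenever $V$ is a nonzero Harish-Chandra module on which the eigenvalues of the $z_j$ have modulus at most $r$.
\end{lemma}

\begin{lemma}\label{holo}
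A uniformly bounded family $A(x)$ of operators between two Hilbert spaces, with holomorphic matrix entries in fixed orthonormal bases, is norm holomorphic. Locally it has a modulus of continuity depending only on the bound.
\end{lemma}

\begin{proof}
On a manifold this follows from Cauchy's formula. In general we may suppose that $X$ is a closed analytic subset of a polydisc. Every bounded holomorphic function on $X$ extends to the polydisc. On a smaller polydisc take the extension of least $L^2$ norm. This extension operator is linear, and it is bounded by the closed graph theorem. Applying it to the functions $\langle A(x)v,w\rangle$ reduces us to the case of a manifold.
\end{proof}

\section{Tame inner products}

Let $V$ be a Harish-Chandra module. We omit the symbol for the action when no confusion can result. A $K$--invariant inner product $q$ on $V$ is \emph{integrable} if its completion $H_q$ carries a continuous representation of $G$ whose underlying $(\fg,K)$--module is $V$. We write $q(v)=q(v,v)$. For a sesquilinear form $f$, and for $g\in G$ and $Z\in\fg_o$, put
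\[
f^g(v,w)=f(gv,gw),\qquad \nabla_Zf(v,w)=f(Zv,w)+f(v,Zw),
\]
and $\nabla_i=\nabla_{P_i}$. Note that $\nabla_Yq=0$ for $Y\in\fk_o$. Let $D(q)\leq\infty$ be the least constant such that
\[
\Big|\sum_i\nabla_iq(v,w_i)\Big|^2\leq D(q)^2\,q(v)\sum_iq(w_i),\qquad v,w_i\in V .
\]

\begin{definition}
The inner product $q$ is $M$--tame if it is integrable, $D(q)\leq M$, and each $z_j$ has operator norm at most $M$. A tame system for a family over $U$ is a collection of $M$--tame inner products $q_x$ on $V_x$, with one $M$, such that $q_x\leq c_\gamma q_y$ on $V(\gamma)$ for some constants $c_\gamma$ and all $x,y\in U$.
\end{definition}

Let $q$ be $M$--tame. Then $\nabla_Zq$ is represented by the bounded operator $S_Z=Z+Z^*$, and $\|\exp Z\|\leq e^{M|Z|/2}$. Conversely, a bound $\|\exp P\|\leq e^{c|P|}$ for $P\in\fp_o$ implies $D(q)\leq2c\sqrt m$. The identity
\[
\sum\|P_iv\|^2=\sum\nabla_iq(v,P_iv)+q(v,(C_K-C)v)
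\]
gives
\begin{equation}\label{first}
\Big(\sum\|P_iv\|^2\Big)^{1/2}\leq\|C_K^{1/2}v\|+(M+M^{1/2})\|v\| .
\end{equation}
So the domain $H_q^1$ of $C_K^{1/2}$ is the space of $C^1$ vectors for $G$.

Call $\gamma$ and $\gamma'$ \emph{adjacent} if $\gamma'$ occurs in $\fg\otimes\gamma$. This relation is symmetric. By highest weight theory, the number of $\gamma'$ adjacent to $\gamma$ and the differences $|\lambda_\gamma^{1/2}-\lambda_{\gamma'}^{1/2}|$ are bounded in terms of $G$. Hence there is $c=c(M)$ such that, for unit vectors $W_j\in\fg_o$,
\begin{equation}\label{higher}
\|W_1\cdots W_kv\|\leq c^k\prod_{j=1}^k(\lambda_\gamma^{1/2}+j)\,\|v\|,\qquad v\in V(\gamma).
\end{equation}

The following construction is that of \cite[Sections 6 and 7]{W}. We repeat it in order to record the bounds.

\begin{proposition}\label{systems}
A holomorphic family has a tame system on a neighborhood of each $x_o\in X$.
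\end{proposition}

\begin{proof}
Let $Q$ be a minimal parabolic subgroup and $\fn$ its complexified nilradical. By \cite{HOW} (see \cite[Theorem 2.3]{W}) there is a subalgebra $\mathbf D\subset Z(\fg)$ for which multiplication gives
\[
U(\fg)\cong\mathcal E_1\otimes\mathbf D\otimes U(\fk)\cong U(\fn)\otimes\mathcal E_2\otimes\mathbf D\otimes U(\fk).
\]
Here $\mathcal E_1$ is an admissible $K$--module, and $\mathcal E_2$ is finite dimensional and fixed by $K\cap Q$. By Lemma \ref{noort} there is $F$ such that $V(F)$ generates $V_x$ for $x$ near $x_o$. The first decomposition makes
\[
J_x=U(\fg)\otimes_{\mathbf DU(\fk)}V_x(F)
\]
a holomorphic family on $\mathcal E_1\otimes V(F)$, and it maps onto $V_x$. The second identifies $J_x/\fn^sJ_x$ with a fixed finite dimensional $K\cap Q$--module, on which $Q$ and $Z(\fg)$ act holomorphically in $x$. Frobenius reciprocity gives a homomorphism of families
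\[
J_x\to\operatorname{Ind}_Q^G(J_x/\fn^sJ_x),\qquad v\mapsto(k\mapsto kv+\fn^sJ_x).
\]
By Casselman's theorem \cite[4.2]{RRG} we can choose $s$ so that it is injective at $x_o$. It is then injective near $x_o$ on any given finite set of $K$--types. Lemma \ref{noort}, applied to the family $J$ and to the kernels, shows that it is injective near $x_o$.

Give the induced representation its $L^2(K)$ norm. An element $P\in\fp_o$ acts as a real vector field on $K$ plus a matrix valued function. So $P+P^*$ is multiplication by a matrix valued function, and $\|\exp P\|\leq e^{c|P|}$ uniformly for $x$ near $x_o$. On the image of $J_x$ the element $z_j$ acts pointwise, through its action on $J_x/\fn^sJ_x$, so it too is uniformly bounded. The closure of a $(\fg,K)$--submodule is $G$--invariant. Hence the quotient inner product $q_x$ on $V_x$ is integrable, and it inherits both bounds. On each $V(\gamma)$ it is continuous in $x$. Shrinking the neighborhood completes the proof.
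\end{proof}

\section{An averaging operation}

In this section $q$ is $M$--tame, $n$ is large in terms of $M$, and implied constants depend only on $G$ and $M$. Put
\[
h=n^{-2/7},\qquad R=n^2=h^{-7},\qquad \Lambda=(R^2+C_K)^{1/2}.
\]
All the errors that accumulate will be $O(h^4)$, and $\sum_n n^{-8/7}$ converges. For a unit vector $P\in\fp_o$ define
\[
\nu_P=\Lambda^{-1}[C_K,P]\Lambda^{-1},\qquad a_P=(1-\kappa\nu_P)^{1/2},
\]
and write $\nu_i=\nu_{P_i}$. Here $\kappa>0$ depends only on $G$ and is chosen so that $\|\kappa\nu_P\|\leq1/2$ (Lemma \ref{symbols}). The square root is given by the binomial series.

Let $\Omega$ be the probability space of pairs $\omega=(Z,P)$ of independent variables, where $Z\in\fg_o$ has a fixed smooth, radial, compactly supported density and $P$ is uniform on the unit sphere of $\fp_o$. Put
\[
g_\omega=\exp(h^2Z)\exp(h^3P),\qquad A_\omega=g_\omega a_P,\qquad B_\omega=a_Pg_\omega^{-1}.
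\]
Thus the step $\exp(h^3P)$ is weighted in favor of the directions that decrease $C_K$. Since $\nu_P$ is linear in $P$,
\begin{equation}\label{unity}
\int B_\omega A_\omega\,d\omega=1 .
\end{equation}
Conjugation by $k\in K$ replaces $\omega$ by $\Ad(k)\omega$ and preserves the measure. So
\[
\Phi_nq(v)=\int q(A_\omega v)\,d\omega
\]
is $K$--invariant. We also put $L_nq(v)=q(v)+n^{-4}\sum_aq(Y_av)$ for $v\in H^1_q$.

\begin{proposition}\label{step}
There are constants $n_M$, $c_M$ and $c_{M,\gamma}$ such that the following hold if $q$ is $M$--tame, $n\geq n_M$ and $q'=\Phi_nq$.

1. $\frac12q\leq q'\leq2q$, and $|q'(v)-q(v)|\leq c_{M,\gamma}h^4q(v)$ for $v\in V(\gamma)$.

2. $q'$ is integrable and $D(q')\leq D(q)+c_Mh^4$. The norm of $z_j$ for $q'$ is at most its norm for $q$.

3. The map $\mathbf Bf=\int B_\omega f(\omega)\,d\omega$ from $L^2(\Omega,H_q)$ to $H_{q'}$ has norm at most $1+c_Mh^4$.

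4. The $A_\omega$ preserve $H_q^1$, and for $v\in H_q^1$
\[
\int L_nq(A_\omega v)\,d\omega\leq(1+c_Mh^4)\,L_{n+1}q'(v).
\]
\end{proposition}

\begin{proof}
1. We have $g_\omega^*g_\omega=1+O(h^2)$, and $a_P^*=a_P+O(1/R)$ by Lemma \ref{symbols}. Hence
\begin{equation}\label{AA}
A_\omega^*A_\omega=1-\kappa\nu_P+O(h^2),
\end{equation}
and $q'=(1+O(h^2))q$. Let $v\in V(\gamma)$ be a unit vector. Then $\nu_Pv$, and therefore $a_Pv-v$, is $O_\gamma(R^{-2})$. Taylor's formula and \eqref{higher} give
\[
A_\omega v=v+(h^2Z+h^3P)v+O_\gamma(h^4).
\]
Since $Z$ and $P$ have mean zero, $q'(v)=1+O_\gamma(h^4)$.

2. The form $q'$ is integrable because it is equivalent to $q$. The assertion about $z_j$ holds because $z_j$ commutes with $A_\omega$. We estimate $D(q')$ in two stages.

First put $q^\flat=\int q^{\exp h^2Z}dZ=\int_G\psi(g)q^g\,dg$, where $\psi$ is the density of $\exp h^2Z$. Let $c(g)$ be the compression of $\Ad(g)$ to $\fp_o$. Then
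\begin{equation}\label{transport}
\nabla_j(q^g)=(\nabla_{\Ad(g)P_j}q)^g=\sum_ic_{ij}(g)(\nabla_iq)^g .
\end{equation}
The first order term of $c(\exp h^2Z)$ is skew symmetric, so $\|c(g)\|\leq1+O(h^4)$ on the support of $\psi$. The Cauchy-Schwarz inequality gives
\[
D(q^\flat)\leq(1+O(h^4))D(q).
\]
Applying $\nabla_W$ to $f^g$ amounts to differentiating in $g$, and the first derivatives of $\psi c_{ij}$ have $L^1$ norm $O(h^{-2})$. An integration by parts therefore shows that the forms $\nabla_W\nabla_jq^\flat$ are $O(h^{-2})$ for unit vectors $W\in\fg_o$.

For the second stage take $q^\flat$ as the inner product. Adjoints and the operators $S_P$ and $S_j=S_{P_j}$ now refer to it. Let $E_P$ represent $(q^\flat)^{\exp h^3P}$, and let $S_j^P$ represent $(\nabla_jq^\flat)^{\exp h^3P}$. The bound on second derivatives gives
\[
E_P=1+h^3S_P+O(h^4),\qquad S_j^P=S_j+O(h).
\]
The form $q'$ is represented by $\int a_P^*E_Pa_P\,dP=1+O(h^3)$. Fix $j$ and put $a'_P=[a_P,P_j]$. Apply \eqref{transport} to $q^\flat$, noting that $c(\exp h^3P)=1+O(h^6)$. We find that $\nabla_jq'$ is represented by
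\[
\tilde S_j+\int\big(a_P^*E_Pa_P'+(a_P')^*E_Pa_P\big)dP+O(h^6),\qquad \tilde S_j=\int a_P^*S_j^Pa_P\,dP .
\]
By Lemma \ref{symbols}, part 1, the operators $a_P$ and $a_P'$ are self adjoint and commute with the $S_i$, up to errors $O(h^{-2}/R)=O(h^5)$. So $\tilde S_j=S_j+O(h)$, and up to $O(h^4)$ the integrand is
\[
(a_Pa_P'+a_P'a_P)(1+h^3S_P)=-\kappa[\nu_P,P_j](1+h^3S_P).
\]
Put $\eta_{ij}=[\nu_i,P_j]$ and $\tau=\kappa h^3/m$. Integrating over the sphere, we see that $\nabla_jq'$ is represented by
\[
\tilde S_j-\tau\sum_i\eta_{ij}\tilde S_i+O(h^4).
\]
Suppose that $q'(v)=\sum q'(w_j)=1$, and put $w_i'=w_i-\tau\sum_j\eta_{ij}^*w_j$. Then
\[
\sum_j\nabla_jq'(v,w_j)=\sum_i\langle\tilde S_iv,w_i'\rangle+O(h^4).
\]
By the definition of $\tilde S_i$ and the Cauchy-Schwarz inequality, the last sum has modulus at most $D(q^\flat)(\sum q'(w_i'))^{1/2}$. By Lemma \ref{symbols}, part 2,
\[
\sum q'(w_i')=1-2\tau\re\sum_{i,j}\langle\eta_{ij}w_i,w_j\rangle+O(h^6)\leq1+O(h^6).
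\]
This proves 2. We now return to the inner product $q$.

3. Let $\mathbf A:H_q\to L^2(\Omega,H_q)$ be given by $\mathbf Av(\omega)=A_\omega v$, and regard $\mathbf B$ as a map into $H_q$. Since $(g_\omega^{-1})^*=g_\omega(g_\omega^*g_\omega)^{-1}$, we have $\mathbf B^*=\mathbf A+O(h^2)$. By \eqref{unity}, $\Pi=\mathbf{AB}$ is an idempotent, and $\Pi-\Pi^*=O(h^2)$. An idempotent satisfies $\|\Pi\|^2\leq1+\|\Pi-\Pi^*\|^2$, as one sees from its matrix relative to its range and the orthogonal complement. Finally $q'(\mathbf Bf)=\|\Pi f\|^2$.

4. The $A_\omega$ are bounded on $H^1_q$ by \eqref{first} and Lemma \ref{symbols}. Both sides of the inequality are continuous $K$--invariant forms on $H^1_q$. So we may take $v$ to be a unit vector in $V(\gamma)$. Put
\[
\Lambda_\gamma^2=R^2+\lambda_\gamma,\qquad u=\lambda_\gamma/\Lambda_\gamma^2,\qquad W=h^2Z+h^3P.
\]
We have $\Ad(g_\omega^{-1})Y_a=Y_a+[Y_a,W]+O(h^4)$, and the commutators $[a_P,Z_b]$ are $O(1)$. Hence
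\[
Y_aA_\omega v=A_\omega Y_av+A_\omega[Y_a,W]v+O(h^4\Lambda_\gamma).
\]
Take squared norms, use \eqref{AA} in the cross term, and integrate. The result is
\[
\int\sum_a\|Y_aA_\omega v\|^2d\omega=\lambda_\gamma q'(v)-2\tau\re\sum_{i,a}\langle\nu_i[Y_a,P_i]v,Y_av\rangle+O(h^4\Lambda_\gamma^2).
\]
Now $[\nu_i,Y_a]=O(1)$, and $-2\sum_aY_a[Y_a,P_i]$ differs from $[C_K,P_i]$ by an element of $\fg$. Therefore
\[
2\re\sum_a\langle\nu_i[Y_a,P_i]v,Y_av\rangle=\Lambda_\gamma^2\big(\|\nu_iv\|^2+O(1/R)\big).
\]
By Lemma \ref{symbols}, part 3, there is $\delta'=\delta'(M)>0$ such that
\[
R^2\int L_nq(A_\omega v)\,d\omega\leq\Lambda_\gamma^2\big(1-\delta'h^3u^2+O(h^4)\big)q'(v).
\]
On the other hand $R^2L_{n+1}q'(v)\geq\Lambda_\gamma^2(1-4u/n)q'(v)$. Since
\[
4u/n=4uh^{7/2}\leq\delta'h^3u^2+4h^4/\delta',
\]
the assertion follows.
\end{proof}

\section{The limiting inner product}

Call $n$ a \emph{starting index} for $M$ if $n\geq n_{M+1}$ and $c_{M+1}\sum_{k\geq n}k^{-8/7}\leq1/2$. Given such an $n$ and an $M$--tame $q$, put
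\[
q_n=q,\qquad q_{k+1}=\Phi_kq_k\quad(k\geq n).
\]
By Proposition \ref{step} and induction, every $q_k$ is $(M+1)$--tame and equivalent to $q$. The constants of equivalence need not stay bounded.

\begin{lemma}\label{limit}
The $q_N$ converge on $V$ to an $(M+1)$--tame inner product $q_\infty$. On $V(\gamma)$ the forms $q_N$, $n\leq N\leq\infty$, are comparable with $q$, with constants depending only on $M$ and $\gamma$.
\end{lemma}

\begin{proof}
Convergence and comparability follow from Proposition \ref{step}, part 1. The bounds for $D$ and for the $z_j$ pass to the limit. It remains to prove integrability. Let $g=k\exp P$ act on $H_q$. For $v\in V$ and finite $F'$ we have $q_N(e_{F'}gv)\leq e^{(M+1)|P|}q_N(v)$, and the same follows for $N=\infty$. So the blocks of $g$ define an operator on $H_{q_\infty}$ whose norm is locally bounded in $g$. The identity $e_\alpha gg'e_\beta=\sum_\gamma e_\alpha ge_\gamma g'e_\beta$ shows that these operators form a representation. It is weakly continuous, hence continuous. Its $(\fg,K)$--module is $V$, since its blocks are those of $H_q$.
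\end{proof}

Indicate the index of the step by a superscript. For $N>n$ define maps between $H_q$ and $L^2(\Omega^{N-n},H_q)$ by
\[
\mathbf A_Nv(\omega)=A^{(n)}_{\omega_n}\cdots A^{(N-1)}_{\omega_{N-1}}v,\qquad
\mathbf B_Nf=\int B^{(N-1)}_{\omega_{N-1}}\cdots B^{(n)}_{\omega_n}f(\omega)\,d\omega .
\]
By \eqref{unity} and Proposition \ref{step}, part 3,
\begin{equation}\label{AB}
\|\mathbf A_Nv\|^2=q_N(v),\qquad \mathbf B_N\mathbf A_N=1,\qquad q_N(\mathbf B_Nf)\leq4\|f\|^2 .
\end{equation}
Iterating part 4 of that proposition gives $\int L_nq(\mathbf A_Nv(\omega))\,d\omega\leq2L_Nq_N(v)$. For $v\in V$ the right side tends to $2q_\infty(v)$. So the finite set $F=\{\gamma:\lambda_\gamma\leq128n^4\}$ satisfies
\begin{equation}\label{tail}
\limsup_{N\to\infty}\|(1-e_F)\mathbf A_Nv\|^2\leq\tfrac1{64}\,q_\infty(v),\qquad v\in V .
\end{equation}

\begin{lemma}\label{compare}
Let $q$ and $q'$ be $M$--tame inner products on $V$ and $V'$, and form their limits with the same starting index. Let $T\in\Hom_{\fg,K}(V,V')$ satisfy $q'(Tv)\leq bq(v)$ on $V(F)$. Then $q'_\infty(Tv)\leq2bq_\infty(v)$ on $V$.
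\end{lemma}

\begin{proof}
The inner product $q(v)+q'(Tv)$ is $M$--tame. Its completion is the closure of the graph of $T$ in $H_q\oplus H_{q'}$. The two projections intertwine the actions of $G$ and the operators $\nu_P$, hence all the $A_\omega^{(k)}$. It follows that $e_F\mathbf A_NTv=Te_F\mathbf A_Nv$. By \eqref{AB} and \eqref{tail},
\[
\tfrac{63}{64}\,q'_\infty(Tv)\leq\liminf\|e_F\mathbf A_NTv\|^2\leq b\,q_\infty(v).
\]
\end{proof}

A \emph{limit system} is a collection $q_{x,\infty}$ obtained from a tame system by using one starting index for all $x$.

\begin{corollary}\label{canonical}
Let $T$ be a homomorphism between two families with limit systems $q_{x,\infty}$ and $q'_{x,\infty}$. Then $q'_{x,\infty}(T_xv)\leq c\,q_{x,\infty}(v)$, with $c$ locally independent of $x$. In particular any two limit systems of one family are locally uniformly equivalent.
\end{corollary}

\begin{proof}
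For fixed $N$ the $q_{x,N}$ form a tame system with constant $M+1$. If $N$ is large it can be used as a starting index for this system, and the limit is unchanged. So we may assume that the two starting indices agree, and apply Lemma \ref{compare}.
\end{proof}

\section{Holomorphic frames}

Let $(\pi,V)$ be a holomorphic family over $X$. Fix a $K$--invariant inner product on $V$, with norm $|\cdot|$ and completion $H$.

\begin{definition}
A frame over an open set $U$ is a family $s_x$, $x\in U$, of $K$--automorphisms of $V$ with holomorphic blocks such that, locally on $U$,
\[
c^{-1}|v|^2\leq q_{x,\infty}(s_xv)\leq c|v|^2,\qquad v\in V,
\]
for a constant $c$ and a limit system $q_{x,\infty}$.
\end{definition}

By Corollary \ref{canonical} the choice of limit system is immaterial.

\begin{proposition}\label{frames}
Every $x_o\in X$ has a neighborhood over which there is a frame.
\end{proposition}

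\begin{proof}
Take a tame system $q_x$ on a neighborhood $U$ of $x_o$. Consider the uniformly bounded families of operators $A(x)$ on $H_{q_x}$ that have holomorphic blocks. By Montel's theorem this class is closed under uniformly bounded limits taken block by block. It is therefore closed under products, since $AA'$ is the limit of the $Ae_{F'}A'$ as $F'$ exhausts $\hat K$.

The class contains the $\nu_P$ and $a_P$ of every step. By \eqref{higher} there is $\varepsilon>0$, independent of $v\in V$, such that $\sum\pi_x(Z)^kv/k!$ converges to $\pi_x(\exp Z)v$ uniformly for $x\in U$ and $|Z|<\varepsilon$. These elements $\exp Z$ generate $G$ together with $K$. So the class contains $\pi_x(g)$ for every $g$, and hence all products of the $A_\omega^{(k)}$ and $B_\omega^{(k)}$.

Let $F$ be as in \eqref{tail}. The space $L^2(\Omega^{N-n},V(F))$ does not depend on $x$, and its norms for the various $q_x$ are comparable, uniformly in $x$ and $N$. So we can define
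\[
s_N(y,x)=\mathbf B_N(y)\,e_F\,\mathbf A_N(x),\qquad x,y\in U .
\]
This operator commutes with $K$, and its blocks are holomorphic on $U\times U$. By \eqref{AB},
\[
q_{y,N}(s_N(y,x)v)\leq c\,q_{x,N}(v)
\]
with $c$ independent of $N,x,y$. By Lemma \ref{limit} and Montel's theorem, a subsequence converges on every $V(\gamma)$ to a holomorphic limit $s(y,x)$. It satisfies
\begin{equation}\label{sbound}
q_{y,\infty}(s(y,x)v)\leq c\,q_{x,\infty}(v).
\end{equation}
Since $1-s_N(x,x)=\mathbf B_N(1-e_F)\mathbf A_N$, it follows from \eqref{AB} and \eqref{tail} that $1-s(x,x)$ has norm at most $1/4$ for $q_{x,\infty}$.

By Lemma \ref{holo}, $s(x_o,x)s(x,x_o)$ is a norm continuous family of operators on the completion for $q_{x_o,\infty}$. It is invertible at $x_o$, so it is uniformly bounded below near $x_o$. Together with \eqref{sbound} this shows that $s(x,x_o)$ is uniformly bounded above and below, from $q_{x_o,\infty}$ to $q_{x,\infty}$. It is bijective because each $V(\gamma)$ is finite dimensional. Composing it with a $K$--isometry from $(V,|\cdot|)$ to $(V,q_{x_o,\infty})$ gives a frame.
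\end{proof}

Let $n_\gamma$ be the multiplicity of $\gamma$ in $V$. The algebra $\cM$ of bounded $K$--endomorphisms of $H$ consists of the bounded sequences in $\prod M_{n_\gamma}(\CC)$. Let $\cG$ be its group of units, a complex Banach Lie group. Let $\hat\cG=\prod GL(n_\gamma,\CC)$, with the product topology, be the group of all $K$--automorphisms of $V$.

If $s$ and $s'$ are frames, then $s^{-1}s'$ is a holomorphic map into $\cG$ by Lemma \ref{holo}. So the frames are the holomorphic sections of a holomorphic principal $\cG$--bundle $\cP$ on $X$. The associated $\hat\cG$--bundle is trivial, because the identity of $V$ is a section of it.

\begin{proposition}\label{globalize}
A frame over $X$ defines a Hilbert globalization of $(\pi,V)$ on $H$. Its space of smooth vectors is independent of $x$ and is a Fr\'echet globalization whose moderate growth is locally uniform in $x$. A homomorphism between two families with frames extends to a norm holomorphic family of bounded intertwining operators.
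\end{proposition}

\begin{proof}
Use $s_x$ to transfer the representation of $G$ from the completion for $q_{x,\infty}$ to $H$, and call the result $\sigma_x$. The blocks of $g$ are determined by the $(\fg,K)$--module, so $\sigma_x$ does not depend on the limit system. We saw in the last proof that these blocks are holomorphic. Also $\|\sigma_x(k\exp P)\|\leq ce^{c|P|}$, locally uniformly in $x$. Lemma \ref{holo} gives norm holomorphy, and equicontinuity in $x$ for $g$ in a compact set. Joint continuity follows. The assertion on homomorphisms follows from Corollary \ref{canonical} and Lemma \ref{holo}.

By \eqref{higher}, for each $u\in U(\fg)$ there is $k$ such that $|d\sigma_x(u)v|\leq c|(1+C_K)^kv|$ locally uniformly in $x$. So the smooth vectors of $\sigma_x$ form the Fr\'echet space $\cW$ of smooth vectors for $K$. The formula
\[
(1+C_K)^k\sigma_x(g)=\sigma_x(g)\,d\sigma_x\big(\Ad(g^{-1})(1+C_K)^k\big)
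\]
gives locally uniform moderate growth. In particular $(x,g)\mapsto\sigma_x(g)w$ is locally bounded in $\cW$. The topologies of $\cW$ and $H$ agree on bounded subsets of $\cW$. So this map is continuous, and holomorphic in $x$, with values in $\cW$.
\end{proof}

\section{A universal family}

\begin{proposition}\label{universal}
Let $V$ be an admissible $K$--module and let $r>0$. There are a Stein space $\cY$ with the homotopy type of a finite complex, and a holomorphic family on $V$ over $\cY$, with the following property. Let $(\pi,V)$ be a family over $X$, of any regularity class, in which the eigenvalues of the $z_j$ have modulus less than $r$. Then $(\pi,V)$ is isomorphic to the pullback of the family over $\cY$ by a map $X\to\cY$ of the same class.
\end{proposition}

\begin{proof}
Choose $F$ as in Lemma \ref{noort}, part 2, and put $e=e_F$. Let $\cR$ be the Hecke algebra of $(\fg,K)$ (see \cite[Chapter I]{KV}) and let $\mathcal A=e\cR e$. Hilbert's finiteness theorem for the action of $K$ on $S(\fg)$ shows that $U(\fg)^K$ is a finitely generated algebra, and that each $e_\alpha\cR e_\beta$ is finitely generated over it on either side. So $\mathcal A$ is a finitely generated algebra, and $e_\gamma\cR e$ and $e\cR e_\gamma$ are finitely generated $\mathcal A$--modules.

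The representations $\rho$ of $\mathcal A$ on the vector space $V(F)$ form an affine variety. Let $\cY_0$ be the open subset where every $\rho(z_je)$ has spectral radius less than $r$. It is Stein, because the spectral radius is continuous and plurisubharmonic. It is semialgebraic, so it has finite homotopy type. For $\rho\in\cY_0$ put $I_\rho=\cR e\otimes_{\mathcal A}\rho$. This is a Harish-Chandra module with $eI_\rho=\rho$. By the choice of $F$, no nonzero submodule of it is annihilated by $e$.

Fix $\gamma$. Choose generators $b_1,\dots,b_p$ of $e_\gamma\cR e$ and $a_1,\dots,a_{p'}$ of $e\cR e_\gamma$. They define maps
\[
V(F)^p\longrightarrow I_\rho(\gamma)\longrightarrow V(F)^{p'} .
\]
The first is surjective. Its kernel is spanned by the vectors $(\rho(c_j)w)_j$ with $w\in V(F)$, $c_j\in\mathcal A$ and $\sum b_jc_j=0$. So $\dim I_\rho(\gamma)$ is upper semicontinuous in $\rho$. The second map is injective, since a vector in its kernel generates a submodule annihilated by $e$. So $\dim I_\rho(\gamma)$ is the rank of the matrix $(\rho(a_ib_j))$, which is lower semicontinuous. The rank is therefore locally constant, and the $I_\rho(\gamma)$ form holomorphic vector bundles between which $\cR$ acts holomorphically.

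Discard the components of $\cY_0$ on which $I_\rho$ is not isomorphic to $V$ as a $K$--module. Let $E_\gamma$ be the bundle with fibers $\Hom_K(\gamma,I_\rho)$. It has rank $n_\gamma$.

Given a family as in the statement, let $\rho(x)$ be the action of $\mathcal A$ on $V_x(F)$. The kernel and cokernel of the natural map $I_{\rho(x)}\to V_x$ are annihilated by $e$, so it is an isomorphism. It sends $b_j\otimes w$ to $\pi_x(b_j)w$. Hence both it and $x\mapsto\rho(x)$ have the regularity of the family. In particular the pullback of every $E_\gamma$ to $X$ is trivialized. So $x\mapsto\rho(x)$ lifts, with the same regularity, to the fiber product of the bundles of bases of any finite collection of the $E_\gamma$. Such a fiber product is Stein, being closed in the total space of $\bigoplus(\Hom(\CC^{n_\gamma},E_\gamma)\oplus\Hom(E_\gamma,\CC^{n_\gamma}))$, and it has finite homotopy type.

It remains to find such a fiber product $\cY$ on which all the $E_\gamma$ are trivial. The group $K^0(\cY_0)$ is finitely generated. So finitely many of the classes $[E_\gamma]-n_\gamma$ generate a subgroup containing all of them. On the corresponding fiber product $\cY_1$ every $E_\gamma$ is stably trivial, and hence topologically trivial if $n_\gamma>\dim_\RR\cY_1$. A finite complex carries only finitely many stably trivial bundles of a given rank $n$. Indeed, their classifying maps lift to the homotopy fiber of the map $BU(n)\to\prod_{j\leq n}K(\ZZ,2j)$ given by the Chern classes, and this fiber has finite homotopy groups. So after adjoining finitely many more bundles of bases we reach a space $\cY$ on which every $E_\gamma$ is topologically trivial. By Grauert's theorem \cite{Gr} they are holomorphically trivial. The $I_\rho$ then form a holomorphic family on $V$ over $\cY$.
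\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $(\pi,V)$ be a family of Harish-Chandra modules over $X$. Assume one of the following.

(a) The family is holomorphic, $X$ is Stein, and $H_k(X,\ZZ)/\mathrm{torsion}$ is a free abelian group for every odd $k$.

(b) The family is bounded, and of any regularity class.

\noindent Then $(\pi,V)$ has a Hilbert globalization over all of $X$, of the same class.

In the holomorphic case the globalizations can be chosen with two further properties. Their smooth vectors form Fr\'echet globalizations of locally uniform moderate growth. Every homomorphism between two such families extends to a norm holomorphic family of bounded intertwining operators.
\end{theorem}

\begin{proof}
Assume (a). The space $X$ can be triangulated, so Theorem \ref{trivial} shows that $\cP$ has a continuous section. By Bungart's theorem \cite{Bu}, a holomorphic principal bundle over a Stein space, with a complex Banach Lie group as structure group, is holomorphically trivial if it is topologically trivial. So there is a frame over $X$, and Proposition \ref{globalize} applies.

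Assume (b). The family over $\cY$ in Proposition \ref{universal} satisfies (a). Pull its Hilbert globalization back to $X$. In the holomorphic case the pullback of a frame is a frame, so Proposition \ref{globalize} again gives the further properties.
\end{proof}

Combining this with Lemma \ref{noort} we obtain

\begin{corollary}
Every holomorphic family over a convex domain in $\CC^n$, an affine variety or an open Riemann surface has a Hilbert globalization. Every holomorphic or real analytic family has one over each relatively compact open subset of its base.
\end{corollary}

\section{A family with no globalization}

\begin{theorem}\label{counter}
Let $G=SL(2,\RR)$. There are domains $X_2\subset X_1\subset\CC^7$ and a holomorphic family over $X_1$ such that

1. $X_1$ is Stein, $H_1(X_1,\ZZ)=\ZZ[1/2]$, and its higher homology vanishes;

2. $X_2$ has the homotopy type of a graph;

3. the family has no Fr\'echet globalization over $X_2$, and hence none over $X_1$.
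\end{theorem}

\begin{proof}
\emph{The domains.} For $n\geq1$ let $\Theta_n$ be the mapping cylinder of a double covering of circles $\ell_n\to\ell_{n+1}$. Let $\Theta=\bigcup\Theta_n$ be the resulting telescope, and triangulate it. Then $H_1(\Theta,\ZZ)=\ZZ[1/2]$ and the higher homology vanishes. Since $[\ell_1]=2^{n-1}[\ell_n]$ for all $n$, every continuous map $\Theta\to\CC^\times$ has winding number zero on $\ell_1$.

For $\zeta=x+iy\in\CC^7$ put $\chi(\zeta)=\zeta_1+i\zeta_2$, and let $t_n=n(n+1)$. In each $\Theta_n$ choose a triangle disjoint from $\ell_n\cup\ell_{n+1}$, with barycenter $p_n$. Imbed $\Theta$ properly and piecewise linearly in $\RR^7$ so that $\chi$ is affine and injective on this triangle and $\chi(p_n)=t_n$. This is possible because the last five coordinates suffice for a proper imbedding.

Let $\mathcal L_n=\{x\in\RR^7:\chi(x)=t_n\}$. The point $p_n$ is isolated in $\Theta\cap\mathcal L_n$. Choose a closed ball about $p_n$ in $\mathcal L_n$ that meets $\Theta$ only at $p_n$, and let $\Sigma_n$ be its boundary. Let $U$ be an open regular neighborhood of $\Theta$ in $\RR^7$ that misses the closed set $\bigcup\Sigma_n$. Put
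\[
X_1=\{x+iy:|y|<\operatorname{dist}(x,\RR^7\setminus U)\}=\bigcap_{p\in\RR^7\setminus U}\Big\{\re\sum_k(\zeta_k-p_k)^2>0\Big\}.
\]
The first description shows that $X_1$ is open and deformation retracts onto $\Theta$. The second shows that it is pseudoconvex.

Take a linear triangulation of $X_1\subset\RR^{14}$ in general position, so that no $12$--simplex spans a complex hyperplane. Let $X_2$ be the complement of the $12$--skeleton. It deformation retracts onto the dual graph. A real affine subspace of codimension two that is not complex is affinely equivalent to $\RR^2\times\CC^5$. By Hartogs' theorem holomorphic functions extend across it locally. Treating the open simplices in order of decreasing dimension, we see that every holomorphic function on $X_2$ extends to $X_1$.

Fix a smooth loop $\ell\subset X_2$ homotopic to $\ell_1$ in $X_1$. A nowhere zero holomorphic function on $X_2$ extends together with its reciprocal. So it has winding number zero on $\ell$.

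\emph{The family.} Let $\Delta_n$ be the component through $p_n$ of the smooth hypersurface $X_1\cap\{\chi=t_n\}$. If $x+iy\in\Delta_n$, then the point $(t_n,0,x_3,\dots,x_7)$ is at distance $(y_1^2+y_2^2)^{1/2}$ from $x$, so it lies in $U\cap\mathcal L_n$. The set of these points is connected and misses $\Sigma_n$. Hence $\Delta_n\cap\Theta=\{p_n\}$.

There is a continuous function $\beta_n$ on $\Theta$ that vanishes only at $p_n$, equals $\chi-t_n$ near $p_n$, and has winding number $\pm2^{n-1}$ on $\ell_1$. To construct it, note that $\Theta_n/\ell_{n+1}$ is a disc with boundary $\ell_n$. Extend $\chi-t_n$ from a small neighborhood of $p_n$ over this disc, without new zeros and with value $1$ on $\ell_{n+1}$. The winding number on $\ell_n$ is $\pm1$. Extend by $1$ to the later cylinders, and to the earlier ones by their retraction onto $\ell_n$.

The canonical section of $\mathcal O(\Delta_n)$, divided by $\beta_n$, trivializes this line bundle on $\Theta$. By Oka's theorem there is a holomorphic function $b_n$ on $X_1$ with divisor $\Delta_n$. The function $b_n/\beta_n$ is continuous and nowhere zero on $\Theta$, so $b_n$ has winding number $\pm2^{n-1}$ on $\ell_1$. For large $n$ the same holds on $\ell$, because $\Delta_n$ misses a fixed homotopy from $\ell_1$ to $\ell$.

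Put $b_n=1$ for $n\leq0$, and $a_n=(\chi-n(n+1))/b_n$ for all $n\in\ZZ$. Let $\mathsf h,\mathsf e,\mathsf f$ be a standard triple in $\fg$ with $\mathsf h\in i\fk_o$. The formulas
\[
\mathsf hv_n=2nv_n,\qquad\mathsf ev_n=a_nv_{n+1},\qquad\mathsf fv_{n+1}=b_nv_n
\]
define a holomorphic family on $\bigoplus_{n\in\ZZ}\CC v_n$, since $a_{n-1}b_{n-1}-a_nb_n=2n$. Each member is finitely generated, because only finitely many $a_nb_n$ vanish at a given point.

\emph{Nonexistence.} Suppose that $(\sigma,\cW)$ is a Fr\'echet globalization over $X_2$. Apply the C-W theorem \cite[11.6.7]{RRG} at one point. It identifies $\cW$ with the smooth vectors of a tame completion. So the topology of $\cW$ is given by norms $\|(1+C_K)^kw\|$, where $\|\cdot\|$ is a $K$--invariant Hilbert norm. Let $w_n$ be a unit vector of weight $2n$, and let $a_n',b_n'$ be the coefficients of $\mathsf e,\mathsf f$ in this basis. Then $a_n'b_n'=a_nb_n$, and $b_n'/b_n$ is holomorphic and nowhere zero on $X_2$. So $b_n'$ has winding number $\pm2^{n-1}$ on $\ell$ for large $n$.

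By the Banach-Steinhaus theorem, for fixed $g$ the operators $\sigma_\zeta(g)$ are equicontinuous as $\zeta$ ranges over a compact neighborhood of $\ell$. The operator $d\sigma_\zeta(\mathsf h)$ is independent of $\zeta$, and the conjugates of $\mathsf h$ span $\fg$. So the $d\sigma_\zeta(\mathsf e)$ and $d\sigma_\zeta(\mathsf f)$ are equicontinuous too. This gives $|a_n'|,|b_n'|\leq cn^k$ on the neighborhood, for some $c$ and $k$ and all $n\geq1$. Since $|a_n'b_n'|\geq1$ there for large $n$, the pluriharmonic function $\log|b_n'|$ is $O(\log n)$. Its first derivatives on $\ell$ are then $O(\log n)$. By the Cauchy-Riemann equations the winding number of $b_n'$ on $\ell$ is $O(\log n)$, a contradiction.
\end{proof}

Over a Stein base the obstruction comes entirely from keeping the action of $K$ fixed. If $\dim H=\infty$, the $GL(H)$--bundle associated with $\cP$ is always trivial, by the theorems of Kuiper \cite{Ku} and Bungart. One then gets a norm holomorphic family on $H$ in which the action of $K$ may vary. We have not determined whether the condition in Theorem \ref{main}(a) is needed for odd $k\geq3$.

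\section*{Appendices}

\appendix

\section{\label{calculus}Almost commuting operators}

Let $q$ be $M$--tame and let $R$ be any number that is large in terms of $M$. As before $\Lambda=(R^2+C_K)^{1/2}$, with eigenvalues $\Lambda_\gamma$, and $\nu_P=\Lambda^{-1}[C_K,P]\Lambda^{-1}$. Implied constants depend only on $G$ and $M$.

\begin{lemma}\label{symbols}
There are $\kappa=\kappa(G)>0$ and $\delta=\delta(G,M)>0$ such that the following hold, where $P,P'\in\fp_o$ and $W\in\fg_o$ denote unit vectors.

1. $\|\kappa\nu_P\|\leq1/2$, and $a_P=(1-\kappa\nu_P)^{1/2}$ is bounded on $H_q^1$. Each of the operators $\nu_P$, $[\nu_P,W]$, $a_P$, $[a_P,W]$ is $O(1)$ and differs from its adjoint by $O(1/R)$. If all the forms $\nabla_W\nabla_Pq$ are bounded by $\beta\geq1$, then the commutator of each of these operators with $S_{P'}$ is $O(\beta/R)$.

2. $\re\sum_{i,j}\langle[\nu_i,P_j]w_i,w_j\rangle\geq-O(1/R)\sum\|w_i\|^2$.

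3. $\sum_i\|\nu_iv\|^2\geq\big(\delta\lambda_\gamma^2\Lambda_\gamma^{-4}-O(1/R)\big)\|v\|^2$ for $v\in V(\gamma)$.
\end{lemma}

\begin{proof}
Write $A\sim A'$ if $\|A-A'\|=O(1/R)$. Suppose that the nonzero blocks of an operator join $K$--types that are a bounded number of adjacencies apart. Then its norm is at most a constant times the supremum of the norms of its blocks. For such pairs of $K$--types $\Lambda_{\gamma'}-\Lambda_\gamma=O(1)$.

Put $\xi_Z=iZ\Lambda^{-1}$ and $\xi_b=\xi_{Z_b}$. By \eqref{first}, $\|\xi_Z\|\leq2|Z|$. Comparing blocks, and using $Z^*=S_Z-Z$, we obtain for fixed $k$ and $s$
\begin{equation}\label{xi}
\xi_b^*\sim\xi_b,\qquad[\xi_b,\xi_{b'}]\sim0,\qquad i^k\Lambda^{-s}Z_{b_1}\cdots Z_{b_k}\Lambda^{s-k}\sim\xi_{b_1}\cdots\xi_{b_k}.
\end{equation}
We have $2C_K=C-\sum Z_b^2$, and $C$ is central and bounded. Hence
\begin{equation}\label{nu}
\sum_b\xi_b^2\sim2C_K\Lambda^{-2}\leq2,\qquad\nu_P\sim\sum_b\xi_b\,\xi_{[Z_b,P]} .
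\end{equation}
For large $R$ this bounds $\|\nu_P\|$ in terms of $G$ alone, which fixes $\kappa$. Since $\ad P$ is symmetric, we also get
\[
\Lambda^{-1}[[C_K,P],P']\Lambda^{-1}\sim2\sum_b\xi_{[Z_b,P']}\,\xi_{[Z_b,P]} .
\]
The block of $[\Lambda^{-1},P']$ from $\gamma$ to $\gamma'$ is that of $\nu_{P'}$ multiplied by $-(\Lambda_\gamma+\Lambda_{\gamma'})^{-1}$. So $[\Lambda^{-1},P']\Lambda\sim\Lambda[\Lambda^{-1},P']\sim-\nu_{P'}/2$. The Leibniz rule now gives
\begin{equation}\label{hess}
[\nu_P,P']\sim2\sum_b\xi_{[Z_b,P']}\,\xi_{[Z_b,P]}-\nu_{P'}\nu_P .
\end{equation}
For $Y\in\fk_o$ we simply have $[\nu_P,Y]=\nu_{[P,Y]}$.

1. We have shown that $\nu_P$ and $[\nu_P,W]$ are real polynomials in the $\xi_b$ up to $O(1/R)$. So they are $O(1)$ and self adjoint up to $O(1/R)$. The form $\nabla_W\nabla_{P'}q$ is represented by $[S_{P'},W]+S_WS_{P'}$. The operator $S_{P'}$ joins only adjacent $K$--types, so the blocks of $[S_{P'},\Lambda^{-1}]$ are $O(\Lambda_\gamma^{-2})$. Thus $[S_{P'},\xi_b]=O(\beta/R)$. This proves the assertions about $\nu_P$ and $[\nu_P,W]$.

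In the binomial series the $k$th term contributes at most $O(k^22^{-k})$ times each of these bounds. So they hold for $a_P$ and $[a_P,W]$ as well. The commutators of the partial sums with the $Y_a$ converge in norm, so the series also converges in the operator norm of $H^1_q$.

2. Put $y_b=\sum_i\xi_{[Z_b,P_i]}w_i$. By \eqref{xi}, \eqref{nu} and \eqref{hess}, the left side equals
\[
2\sum_b\|y_b\|^2-\Big\|\sum_b\xi_by_b\Big\|^2
\]
up to $O(1/R)\sum\|w_i\|^2$. Now use $\|\sum\xi_b\xi_b^*\|\leq2+O(1/R)$.

3. It is enough to find positive $\delta_0$ and $\lambda_0$, depending on $G$ and $M$, such that
\[
\sum_i\|[C_K,P_i]v\|^2\geq\delta_0\lambda_\gamma^2\|v\|^2\qquad\text{for }v\in V(\gamma),\ \lambda_\gamma\geq\lambda_0 .
\]
If there are none, then there are modules with $M$--tame inner products, and unit vectors $v_k$ of types $\gamma_k$ in them, such that $\lambda_{\gamma_k}\to\infty$ and $\lambda_{\gamma_k}^{-1}\|[C_K,P_i]v_k\|\to0$. On the $k$th module take $R=\lambda_{\gamma_k}^{1/2}$. Then $\|\nu_iv_k\|\to0$.

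By \eqref{xi} the $\xi_b$ define commuting self adjoint elements of the $C^*$--algebra of bounded sequences of operators modulo null sequences. A cluster point of the vector states of the $v_k$ gives a probability measure on their joint spectrum, which we regard as a subset of $\fg_o$. It is not concentrated at $0$, because $\sum\xi_{Y_a}^2v_k=v_k/2$.

Let $\zeta$ be in its support. Since the $z_j$ are bounded, \eqref{xi} shows that all homogeneous invariant polynomials of positive degree vanish at $\theta\zeta$. So $\zeta$ is a nilpotent element of $[\fg_o,\fg_o]$. By \eqref{nu}, $\zeta$ is orthogonal to $[\zeta,P_i]$ for every $i$. This says that $[\zeta,\theta\zeta]=0$. Thus $\ad\zeta$ is both normal and nilpotent, and $\zeta=0$. This is a contradiction.
\end{proof}

\section{\label{topology}Bounded products of matrix groups}

Let $(n_\gamma)$ be a countable family of positive integers. Let $\cM$ be the algebra of bounded sequences in $\prod M_{n_\gamma}(\CC)$, and let $\cG$ be its group of units with the norm topology. Let $\hat\cG=\prod GL(n_\gamma,\CC)$ with the product topology. Both groups are path connected. Recall that $\pi_kGL(n,\CC)$ is finitely generated of rank at most one, and is finite for even $k$.

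\begin{lemma}\label{homotopy}
The map $\pi_k\cG\to\pi_k\hat\cG$ is injective. Its cokernel $\Gamma_k$ is a rational vector space, and is zero for even $k$. If $\alpha_\gamma$ generates $\pi_kGL(n_\gamma,\CC)$ modulo torsion, then $(j_\gamma)\mapsto(j_\gamma\alpha_\gamma)$ maps $\prod\ZZ$ onto $\Gamma_k$.
\end{lemma}

\begin{proof}
Put $r=k+4$. By splitting the index set $I$ into finitely many parts, we may assume either that $n_\gamma=n$ is constant or that all $n_\gamma\geq r$.

In the first case $\cG=C(\beta I,GL(n,\CC))$, and $\beta I$ is compact and totally disconnected. A map from $\beta I$ to the space of based maps $S^k\to GL(n,\CC)$ is homotopic to a locally constant one. So $\pi_k\cG$ is the group of sequences in $\pi_kGL(n,\CC)$ that take finitely many values. The cokernel is either zero or $\prod\ZZ$ modulo the bounded sequences, which is divisible and torsion free.

In the second case $\pi_k\hat\cG$ is $0$ for even $k$ and $\prod\ZZ$ for odd $k$. Projections over $\cM$ are classified by their sequences of ranks, and the groups $GL(s,\cM)$ are connected. So
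\[
K_0(\cM)=\{(j_\gamma):j_\gamma=O(n_\gamma)\},\qquad K_1(\cM)=0 .
\]
By Bott periodicity $\pi_kGL(\infty,\cM)$ injects into $\pi_k\hat\cG$, with image $K_0(\cM)$ for odd $k$. The quotient $\prod\ZZ/K_0(\cM)$ is divisible and torsion free. It remains to show that $\pi_k\cG\to\pi_kGL(\infty,\cM)$ is bijective.

The sequences with $0\leq j_\gamma\leq n_\gamma/r$ generate $K_0(\cM)$. For odd $k$ they are realized in $\cG$ by block sums of copies of one map $S^k\to GL(r,\CC)$. This proves surjectivity.

An element of the kernel defines, by clutching, a projective module $E$ over $A=C(S^{k+1},\cM)$ that is stably isomorphic to $A$. We must show that $E\cong A$. Let $p\in\cM$ be a projection with ranks $\lfloor n_\gamma/r\rfloor$. It generates $\cM$ as an ideal, so $E\mapsto Ep$ is a Morita equivalence between $A$ and $A'=C(S^{k+1},p\cM p)$. The module $Ap$ has $(A')^r$ as a summand.

Invertible elements are dense in $p\cM p$, that is, its topological stable rank is one. By Rieffel \cite{Ri}, topological stable rank increases by at most one under tensoring with $C(S^1)$, does not increase in quotients, and bounds the Bass stable rank. Since $S^{k+1}$ imbeds in $(S^1)^{k+2}$, the Bass stable rank of $A'$ is less than $r$. Warfield's theorem \cite[Section 1]{Wf} then says that $A'\oplus E_1\cong A'\oplus E_2$ implies $E_1\cong E_2$ whenever $E_1$ has $(A')^r$ as a summand. Applying it repeatedly gives $Ep\cong Ap$.
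\end{proof}

\begin{theorem}\label{trivial}
Let $X$ be a countable, locally finite simplicial complex of finite dimension $d$ such that $H_k(X,\ZZ)/\mathrm{torsion}$ is free for every odd $k$. Let $\cP$ be a principal $\cG$--bundle on $X$ whose associated $\hat\cG$--bundle $\hat\cP$ is trivial. Then $\cP$ is trivial.
\end{theorem}

\begin{proof}
We show by induction on $k$ that there are a section $t$ of $\hat\cP$ over $X$, and a section $s$ of $\cP$ over the skeleton $X^k$, such that $s=t$ on $X^k$ as sections of $\hat\cP$. For $k=0$ choose any $s$ and move $t$ by a homotopy.

Assume the statement for $k-1$. On the boundary of a $k$--simplex $s$ is null homotopic in $\hat\cG$, and hence in $\cG$ by Lemma \ref{homotopy}. Extend $s$ to $X^k$, and write $s=tw$ with $w:(X^k,X^{k-1})\to(\hat\cG,1)$. The map $w$ defines a cochain $c\in C^k(X,\pi_k\hat\cG)$. The value of $\delta c$ on a $(k+1)$--simplex is the class of $s$ on its boundary, which lies in $\pi_k\cG$. So the image $\bar c\in C^k(X,\Gamma_k)$ is a cocycle.

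We first change $t$ so that $\bar c=0$. There is nothing to do for even $k$, so let $k$ be odd. Serre \cite{Se} proved that on a finite complex every integral class of odd degree $k$ has a nonzero multiple that is pulled back from $S^k$. Choose a model of $K(\ZZ,k)$ with finite skeleta and with $k$--skeleton $S^k$. Then there is a based map $\phi$ from its $(d+1)$--skeleton to $S^k$ that has degree $N\neq0$ on $S^k$.

Let $C_k$ and $B_k$ be the groups of integral chains and boundaries of $X$. The group $C_k/B_k\cong H_k(X,\ZZ)\oplus B_{k-1}$ is free modulo torsion, and $\Gamma_k$ is a rational vector space. So the homomorphism $\bar c/N:C_k/B_k\to\Gamma_k$ lifts to $\prod\ZZ$ along the surjection in Lemma \ref{homotopy}. The components $b_\gamma$ of the lift are integral cocycles. Represent $b_\gamma$ by a cellular map $X\to K(\ZZ,k)$ that is constant on $X^{k-1}$, and compose it with $\phi$ and $\alpha_\gamma$. Together these compositions give a map $u:(X,X^{k-1})\to(\hat\cG,1)$ whose cochain $(Nb_\gamma\alpha_\gamma)$ has image $\bar c$. Replacing $t$ by $tu$ makes $\bar c=0$.

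Now $c$ has values in $\pi_k\cG$, so we can alter $s$ inside the $k$--simplices to make $c=0$. Then $w$ is null homotopic, and therefore extends to $X$. Replacing $t$ by $tw$ completes the induction. The case $k=d$ is the theorem.
\end{proof}

\end{document}
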